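\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\Col}{\mathrm{Col}}

\title{Borel separation, sharps and the lost melody phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, if every real has a sharp, then two disjoint $\bS^1_2$ sets are separated by a Borel set unless one of them is $\bP^1_1$-hard. In particular, every non-Borel $\bD^1_2$ set is $\bP^1_1$-hard or $\bS^1_1$-hard. Both statements are equivalent to the existence of sharps, and the second can fail for $\bP^1_2$ sets even if there is a measurable cardinal. Under the same hypothesis, we obtain a gap theorem for all models of infinitary computation that ordinal Turing machines can simulate. Relative to a suitable oracle, a model that decides any non-Borel set simulates all $ITRM$s, and it has lost melodies unless it computes the same reals as ordinal Turing machines.
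\end{abstract}

\maketitle

\section{Introduction}

Infinite time register machines ($ITRM$s, \cite{KoMi}) and their weak variant ($wITRM$s, \cite{Ko}) run register programs along an ordinal time axis. At a limit time, each register receives the inferior limit of its earlier contents. If this limit is infinite, an $ITRM$ resets the register to $0$, while the computation of a $wITRM$ is undefined. Both models, as well as infinite time Turing machines ($ITTM$s, \cite{HaLe}), can be simulated by ordinal Turing machines ($OTM$s), which we always use without ordinal parameters.

A machine that can inspect all bits of its oracle may be able to identify a real that it cannot produce. Hamkins and Lewis called such a real a lost melody. Carl \cite{Ca} showed that $wITRM$s have no lost melodies, and he analyzed the distribution of the $ITRM$-recognizable reals in $L$. Lost melodies exist for $ITRM$s \cite{ITRM} and $ITTM$s \cite{HaLe}, but they disappear again for $OTM$s \cite{Ca2}. In \cite{Ca2}, Carl asks how typical the phenomenon is and what is needed for it to occur.

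The results just mentioned treat one model at a time, and the positive ones depend on a program that tests well-foundedness. We will show that, given an oracle and the existence of sharps, such a program is available in every model that goes beyond the Borel sets. To speak about all models at once, we use the following notion.

\begin{defini}\label{type}
A \emph{machine type} is a countable set $\M$ of partial maps from $2^\omega$ to $2^\omega$, called \emph{programs}, with the following properties.
\begin{enumerate}
\item The graph of each program is $\bS^1_2$.
\item Every Turing functional is a program, defined on those oracles for which its output is total.
\item If $F$ and $G$ are programs, then so are $F\circ G$, the map $x\mapsto F(x)\oplus G(x)$ and the map $\bigoplus_n x_n\mapsto\bigoplus_n F(x_n)$.
\end{enumerate}
\end{defini}

Condition (1) holds whenever the programs can be simulated on an $OTM$ with a real oracle, and (3) expresses the use of subroutines. Each of the models above is a machine type if we identify a program $P$ with the map $x\mapsto(P^x(n))_{n\in\omega}$.

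\begin{defini}
Let $\M$ be a machine type and $z$ a real. $\M$ \emph{computes} $x$ from $z$ iff $x=F(z)$ for some $F\in\M$. It \emph{decides} $X\subseteq2^\omega$ from $z$ iff there is $F\in\M$ such that, for all $x$, $F(z\oplus x)$ is defined and has first bit $1$ exactly when $x\in X$. It \emph{recognizes} $x$ from $z$ iff it decides $\{x\}$ from $z$. A \emph{lost melody over $z$} is a real that $\M$ recognizes but does not compute from $z$.
\end{defini}

Our main result is a separation theorem in which no machines appear.

\begin{thm}\label{main}
Suppose that $a^\sharp$ exists, and let $A,B\subseteq2^\omega$ be disjoint $\Sigma^1_2(a)$ sets. Then at least one of the following holds.
\begin{enumerate}
\item There is a Borel set that contains $A$ and is disjoint from $B$.
\item One of the sets $A$, $B$ is $\bP^1_1$-hard. In fact, the set of well-orders reduces to it by a function recursive in $a^\sharp$.
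\end{enumerate}
\end{thm}

For analytic $A$ and $B$, the second alternative is impossible, and the conclusion is that of Lusin's separation theorem. For complementary $A$ and $B$, the theorem says that a non-Borel $\Delta^1_2(a)$ set is $\bP^1_1$-hard or $\bS^1_1$-hard. The hypothesis cannot be weakened (Theorem \ref{equiv}), and $\bD^1_2$ cannot be replaced with $\bP^1_2$ (Proposition \ref{pi12}). For machines, we get the following.

\begin{thm}\label{machines}
Suppose that every real has a sharp. Let $\M$ be a machine type that decides some non-Borel set from some oracle. Then the following hold for all $z$ in a cone.
\begin{enumerate}
\item For each $ITRM$-program $P$, there is $F\in\M$ such that $F(z\oplus x)=(P^x(n))_{n\in\omega}$ whenever $P^x$ is total.
\item Either $\M$ has a lost melody over $z$, or $\M$ computes from $z$ exactly the reals that $OTM$s compute from $z$.
\end{enumerate}
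\end{thm}

So, up to an oracle, $ITRM$s are the weakest machines that decide more sets than $wITRM$s do. Moreover, the absence of lost melodies for $wITRM$s does not survive the addition of any non-Borel $\bD^1_2$ test (Corollary \ref{oracle}).

The closest earlier work concerns analytic sets. Martin \cite{Ma} derived analytic determinacy from sharps. It follows from Wadge's lemma that every non-Borel analytic set is then complete, and Steel \cite{St2} showed that any two such sets are Borel isomorphic. Harrington \cite{Ha} proved the converses. For a $\bD^1_2$ set, the Wadge argument calls for $\bD^1_2$-determinacy, which yields inner models with a Woodin cardinal. Hjorth \cite{Hj}, using work of Steel, showed that Wadge comparability of all $\bP^1_2$ sets implies $\bP^1_2$-determinacy. Stern \cite{Ste} studied disjoint $\Sigma^1_2$ sets that are already known to be Borel separable, and found codes in $L$ for separating sets; see also \cite{CSW2}. To our knowledge, Theorem \ref{main} is new, even for complementary sets. Its proof uses no games.

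Reals are elements of $2^\omega$, and a \emph{cone} is a set of the form $\{z\mid z\geq_T z_0\}$. We write $\LO$ for the closed set of codes of linear orders with domain $\omega$, and $\WO$ for the set of codes of well-orders among them. A set $X$ is \emph{$\bP^1_1$-hard} iff every $\bP^1_1$ set is a continuous preimage of $X$, and \emph{$\bS^1_1$-hard} iff its complement is $\bP^1_1$-hard. Every $\bP^1_1$ set is the preimage of $\WO$ under a continuous map into $\LO$, and for $\Pi^1_1(z)$ sets this map can be chosen recursive in $z$. Alephs and countability always refer to $V$.

\section{Weak $ITRM$s, $ITRM$s and $OTM$s}

The known results collected here will only be needed in Section \ref{sec:machines}.

\begin{thm}\label{known}
Let $z$ be a real.
\begin{enumerate}
\item The reals that $wITRM$s compute from $z$ are the $\Delta^1_1(z)$ reals. For each $wITRM$-program $P$, the relation $P^x(n)\downarrow=i$ is $\Pi^1_1$.
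\item $ITRM$s decide $\WO$, and for each $ITRM$-program $P$ they decide the relation $P^x(n)\downarrow$. Moreover, there is $k$ such that $P^x(n)$, when defined, is computed by a fixed Turing functional from $n$ and the $k$-th hyperjump of $x$.
\item The reals that $OTM$s compute from $z$ are the $\Delta^1_2(z)$ reals.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), see \cite{Ko} and \cite{Ca}. For (2), see \cite{KoMi}, \cite{Ko2} and \cite{KW}. For (3), see \cite{CSW}.
\end{proof}

\begin{thm}\label{basis}
Every $\Delta^1_1(z)$ real is recursive in a $\Pi^0_2(z)$ singleton, and every $\Delta^1_2(z)$ real is recursive in a $\Pi^1_1(z)$ singleton.
\end{thm}
\begin{proof}
The iterates of the Turing jump of $z$ along $z$-recursive ordinals are $\Pi^0_2(z)$ singletons; see \cite{Sa}, Chapter II. If $x$ is $\Delta^1_2(z)$, then $\{x\}$ is the projection of a $\Pi^1_1(z)$ set. By the Novikov--Kondo--Addison theorem (\cite{Mo}, 4E), this set contains a $\Pi^1_1(z)$ singleton.
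\end{proof}

\section{Separating $\Sigma^1_2$ sets}

Until the end of the proof of Theorem \ref{main}, we fix a real $a$ such that $a^\sharp$ exists. We write $L$ for $L[a]$ and $L_\xi$ for $L_\xi[a]$, and our language has a constant for $a$. Definability, Skolem terms and forcing refer to this model, and `least' refers to its canonical well-order.

\subsection{Indiscernibles}

Let $I$ be the class of Silver indiscernibles for $L$, and let $u_n=\aleph_{n+1}$.

\begin{lemma}\label{silver}
\leavevmode
\begin{enumerate}
\item $I$ contains all uncountable cardinals and is unbounded in $\aleph_1$. Its members are inaccessible in $L$. Every element of $L$ is the value of a Skolem term at members of $I$.
\item Let $\gamma\in I$, and let $\vec d$ and $\vec d'$ be increasing tuples of the same length from $I\setminus\gamma$. Then $L\models\psi(c,\vec d)\leftrightarrow\psi(c,\vec d')$ for every formula $\psi$ and every $c\in L_\gamma$.
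\item No member of $I$ is definable from other members of $I$.
\item Let $\gamma\in I$ be countable, and let $\gamma'$ be the next member of $I$. Then every element of $L_{\gamma'}$ has the form $\tau(\vec b,\gamma,u_0,\dots,u_k)$, where $\tau$ is a Skolem term and $\vec b$ is a tuple from $I\cap\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) and (2) are standard, the latter being a form of remarkability; see \cite{Ka}, Section 9.

For (3), suppose that $\gamma=\tau(\vec e)$, where $\gamma$ does not occur in $\vec e$. After spreading out the indiscernibles, we may assume that a second indiscernible has the same position as $\gamma$ relative to $\vec e$. It is then also equal to $\tau(\vec e)$, which is absurd.

For (4), write the element as $\tau(\vec b,\gamma,\vec d)$ with $\vec d$ from $I\setminus\gamma'$. Then apply (2) at $\gamma'$ to replace $\vec d$ with $u_0,\dots,u_k$.
\end{proof}

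\subsection{Types}

A \emph{code} is an infinitary propositional formula in $L$, built from variables $v_n$ ($n\in\omega$) by negation and by conjunction of arbitrary sets of codes. For a real $y$, we define $y\models c$ by recursion, starting with $y\models v_n$ iff $y(n)=1$. This relation is absolute, and a hereditarily countable code defines a Borel set. If $\xi<\gamma\in I$ and $S\in L$ is a set of codes with $S\subseteq L_\xi$, then $\bigwedge S$ and $\neg\bigwedge S$ belong to $L_\gamma$.

\begin{defini}
Let $\alpha\in I$. The conditions of $\PP_\alpha$ are the pairs $(\sigma,s)$, where $s\in\Col(\omega,\alpha)$ and $\sigma\in L_{(\alpha^+)^L}$ is a $\Col(\omega,\alpha)$-name that is forced to be a real. We let $(\sigma',s')\leq(\sigma,s)$ iff $\sigma'=\sigma$ and $s'\supseteq s$.

A generic filter selects a name $\sigma$ and a generic $g\subseteq\Col(\omega,\alpha)$, and $\dot y$ denotes the real $\sigma^g$. For a code $c$, we write $p\Vdash c$ for $p\Vdash(\dot y\models c)$. The \emph{$\xi$-type} of $p\in\PP_\alpha$ is
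\[
t_\xi(p)=\{c\in L_\xi\mid c\text{ is a code and }p\Vdash c\}.
\]
\end{defini}

Types grow when conditions are strengthened. Also, $p\Vdash\bigwedge t_\xi(p)$, and $t_\xi(p)=t_\gamma(p)\cap L_\xi$ for $\xi\leq\gamma$. We will force with the types themselves.

\begin{defini}
For $\gamma<\alpha$ in $I$, let $\QQ_\gamma=\{t_\gamma(p)\mid p\in\PP_\alpha\}$, ordered by reverse inclusion. (The ordinal $\alpha$ will be clear from the context.) Let $\dot z$ be the $\QQ_\gamma$-name for the real whose $n$-th bit is $1$ iff $v_n$ belongs to some type in the generic filter.
\end{defini}

If $\gamma'$ is the next indiscernible after $\gamma$, then every subset of $\QQ_\gamma$ in $L$ belongs to $L_{\gamma'}$, since $\gamma'$ is inaccessible in $L$. Hence, for countable $\gamma$, every condition of $\QQ_\gamma$ belongs to an $L$-generic filter in $V$.

The $\gamma$-type of a condition does not notice how its parameters from $I\setminus\gamma$ are placed:

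\begin{lemma}\label{shift}
Let $\gamma<\alpha$ be in $I$, and let $\vec b$ be a tuple from $L_\gamma$. Let $\vec d$ and $\vec d'$ be increasing tuples of the same length from $I\setminus\gamma$ in which $\alpha$ occurs at the same position. If $\tau(\vec b,\vec d)\in\PP_\alpha$, then $\tau(\vec b,\vec d')\in\PP_\alpha$, and these two conditions have the same $\gamma$-type.
\end{lemma}
\begin{proof}
Apply Lemma \ref{silver}(2) to the statements $\tau(\vec b,\vec d)\in\PP_\alpha$ and $\tau(\vec b,\vec d)\Vdash c$, for $c\in L_\gamma$.
\end{proof}

The next lemma is the central one. It allows us to follow a step in $\QQ_\gamma$ by a step in $\PP_\alpha$, as long as $\gamma$ has not been used as a parameter.

\begin{lemma}\label{lift}
Let $\gamma<\alpha$ be in $I$, and let $p\in\PP_\alpha$ be definable from members of $I$ other than $\gamma$. If $t\in\QQ_\gamma$ and $t\supseteq t_\gamma(p)$, then there is $p'\leq p$ with $t_\gamma(p')\supseteq t$.
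\end{lemma}
\begin{proof}
Let $p=\tau(\vec e)$, where $\vec e$ is a tuple from $I$ that contains $\alpha$ but not $\gamma$. The claim that every such $t$ admits a suitable $p'$ is a first-order statement about $\gamma$ and $\vec e$. By indiscernibility, we may therefore assume that there is $\gamma'\in I$ with $\gamma<\gamma'$ such that no entry of $\vec e$ lies in $[\gamma,\gamma']$.

Suppose that the claim fails, and let $q$ be the least condition such that $t=t_\gamma(q)$ is a counterexample. Then $q=\rho(\gamma,\vec e)$ for some Skolem term $\rho$. Put $q'=\rho(\gamma',\vec e)$. By Lemma \ref{shift}, $t_\gamma(q')=t$.

Any condition that forces $\bigwedge t$ has a $\gamma$-type containing $t$. So there is no such condition below $p$, which means that $p\Vdash\neg\bigwedge t_\gamma(q')$. Let $\xi$ be the least ordinal such that
\[
p\Vdash\neg\bigwedge t_\xi(q').
\]
Then $\xi\leq\gamma$. As $\xi$ is definable from $\gamma'$ and $\vec e$, Lemma \ref{silver}(3) gives $\xi<\gamma$. Hence the code $\neg\bigwedge t_\xi(q')$ belongs to $L_\gamma$, and so to $t_\gamma(p)$. But $t_\gamma(p)\subseteq t=t_\gamma(q')$. Thus $q'$ forces both $\bigwedge t_\xi(q')$ and its negation, a contradiction.
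\end{proof}

\subsection{Reducing well-foundedness}

Given a linear order, we will build a descending sequence of conditions, using the points of the order as placeholders for indiscernibles. If the order is well-founded, the conditions will be generic for $\PP_\alpha$ over a countable model. If it is not, their types will be generic for $\QQ_\gamma$, where $\gamma$ is determined by the well-founded part. The construction does not need to know which case holds.

\begin{prop}\label{reduction}
Let $X$ be defined by the $\Sigma^1_2(a)$ formula $\phi$. Suppose that, for some $\gamma<\alpha$ in $I$, there is $r\in\PP_\alpha$ such that
\[
r\Vdash_{\PP_\alpha}\phi(\dot y)\qquad\text{and}\qquad t_\gamma(r)\Vdash_{\QQ_\gamma}\neg\phi(\dot z).
\]
Then there is $f:\LO\rightarrow2^\omega$, recursive in $a^\sharp$, such that $x\in\WO$ iff $f(x)\in X$.
\end{prop}
\begin{proof}
By indiscernibility, the hypothesis holds for all $\gamma<\alpha$ in $I$. Let $\pi(\gamma,\alpha)$ be the least $r$ witnessing it. From now on, let $\alpha=u_1$ and $\PP=\PP_\alpha$, and put $p_0=\pi(u_0,u_1)$. For countable $\gamma\in I$, Lemma \ref{shift} gives $t_\gamma(p_0)=t_\gamma(\pi(\gamma,u_1))$. Hence
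\begin{equation}\label{start}
p_0\Vdash_{\PP}\phi(\dot y),\quad\text{and}\quad t_\gamma(p_0)\Vdash_{\QQ_\gamma}\neg\phi(\dot z)\ \text{ for all countable }\gamma\in I.
\end{equation}
Let $(\tau_k\mid k\in\omega)$ be a recursive list of the Skolem terms in which the $u_n$ may occur as constants.

\medskip
\emph{The construction.} Let $x\in\LO$ code the order $\prec$ on $\omega$. An \emph{assignment of length $n$} is an order-preserving map $e$ from $(\{0,\dots,n-1\},\prec)$ into $I\cap\aleph_1$. To each assignment $e$ we attach a condition $p_e\in\PP$, definable from the values of $e$ and the constants $u_i$.

To the empty assignment we attach $p_0$. Let $e$ have length $n+1$, and put $\gamma=e(n)$. Let $p_e$ be the least $p\leq p_{e\restriction n}$ with the following properties.
\begin{itemize}
\item[(a)] Whenever $k\leq n$, $\vec b$ is a tuple from $\{e(m)\mid m<n,\ m\prec n\}$ and $\tau_k(\vec b,\gamma)$ is a dense subset of $\QQ_\gamma$, some element of this dense set is a subset of $t_\gamma(p)$.
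\item[(b)] Whenever $k\leq n$, $\vec b$ is a tuple of values of $e$ and $\tau_k(\vec b)$ is a dense subset of $\PP$, the condition $p$ lies below some element of this dense set.
\item[(c)] $p$ decides $\dot y(n)$.
\end{itemize}

To see that such a $p$ exists, note that (a) mentions only finitely many dense sets. So some $t\in\QQ_\gamma$ with $t\supseteq t_\gamma(p_{e\restriction n})$ extends an element of each of them. The condition $p_{e\restriction n}$ is definable from indiscernibles other than $\gamma$. Hence Lemma \ref{lift} gives an extension of it that satisfies (a). Further extensions preserve (a), so we can also arrange (b) and (c).

By induction, $p_e$ is obtained by applying a term to the values of $e$, and this term can be computed from the restriction of $\prec$ to $\{0,\dots,n\}$. By indiscernibility, the value that $p_e$ forces for $\dot y(n)$ depends only on this restriction, and it can be read off from $a^\sharp$. Let $f(x)(n)$ be this value. Then $f$ is recursive in $a^\sharp$. Put $y=f(x)$.

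\medskip
\emph{Case 1: $\prec$ is a well-order.} Choose an order-preserving map $e$ from $(\omega,\prec)$ into $I\cap\aleph_1$. Let $H$ be the Skolem hull of the range of $e$ together with the $u_i$. Each element of $H$ has the form $\tau_k(\vec b)$ for a tuple $\vec b$ of values of $e$. By (b), the descending sequence $(p_{e\restriction n}\mid n\in\omega)$ gets below an element of every dense subset of $\PP$ in $H$.

Let $N$ be the transitive collapse of $H$. The images of these conditions generate an $N$-generic filter $G$, and the image of $\dot y$ is interpreted as $y$. By (\ref{start}), $N[G]\models\phi(y)$. As $N[G]$ is a transitive model of $ZFC$ and $\phi$ is $\Sigma^1_2(a)$, we get $y\in X$.

\medskip
\emph{Case 2: $\prec$ is not a well-order.} Let $W$ be the largest well-ordered initial segment of $\prec$. Then $\omega\setminus W$ is nonempty and has no $\prec$-least element. Let $\gamma\in I$ be such that $I\cap\gamma$ has the order type of $W$, and let $e_0:W\rightarrow I\cap\gamma$ be the isomorphism. Note that $\gamma$ is countable.

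Call an assignment \emph{proper} iff it agrees with $e_0$ on the elements of $W$ in its domain and sends all other elements to ordinals $\geq\gamma$. Proper assignments of each length exist. By Lemma \ref{shift}, the type
\[
s_n=t_\gamma(p_e)\in\QQ_\gamma
\]
is the same for all proper $e$ of length $n$. Restrictions of proper assignments are proper, so $s_n\subseteq s_{n+1}$. Thus
\[
G=\{t\in\QQ_\gamma\mid t\subseteq s_n\text{ for some }n\}
\]
is a filter on $\QQ_\gamma$. We claim that it is $L$-generic.

Call $n$ a \emph{record} iff $n\notin W$ and $n\prec m$ for all $m<n$ with $m\notin W$. There are infinitely many records, since a last one would be the $\prec$-least element of $\omega\setminus W$. If $n$ is a record, then the $m<n$ with $m\prec n$ are exactly the $m<n$ in $W$. Hence there is a proper assignment of length $n+1$ that sends $n$ to $\gamma$ itself.

Now let $D\in L$ be a dense subset of $\QQ_\gamma$. By Lemma \ref{silver}(4), $D=\tau_k(\vec b,\gamma)$ for some $k$ and some tuple $\vec b$ of values of $e_0$. Choose a record $n\geq k$ that is larger than the preimages of the entries of $\vec b$. Let $e$ be proper of length $n+1$ with $e(n)=\gamma$. Then $D$ is among the dense sets in requirement (a) for $e$. So some element of $D$ is a subset of $t_\gamma(p_e)=s_{n+1}$, and $G$ meets $D$. This proves the claim.

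By (c), $s_{n+1}$ contains $v_n$ if $y(n)=1$ and $\neg v_n$ if $y(n)=0$. No type contains both, so $\dot z^G=y$. Since $s_0=t_\gamma(p_0)$ belongs to $G$, (\ref{start}) gives $L[G]\models\neg\phi(y)$. By Shoenfield absoluteness, $y\notin X$.
\end{proof}

\subsection{The dichotomy}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\phi_A$ and $\phi_B$ be $\Sigma^1_2(a)$ formulas defining $A$ and $B$. For $\gamma<\alpha$ in $I$, consider the following statement:
\begin{itemize}
\item[$(*)$] There are $p,q\in\PP_\alpha$ such that $p\Vdash\phi_A(\dot y)$, $q\Vdash\phi_B(\dot y)$ and $t_\gamma(p)\subseteq t_\gamma(q)$.
\end{itemize}
Its truth value does not depend on $\gamma$ and $\alpha$.

\medskip
Suppose first that $(*)$ fails. Take countable $\gamma<\alpha$ in $I$, and form the code
\[
C=\bigvee\Big\{\bigwedge t_\gamma(p)\ \Big|\ p\in\PP_\alpha,\ p\Vdash\phi_A(\dot y)\Big\}\in L_\alpha.
\]
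Let $g\in V$ be $\Col(\omega,\alpha)$-generic over $L$, and let $y\in L[g]$ be a real. Then $y=\sigma^g$ for some name $\sigma$ that occurs in $\PP_\alpha$, and $G=\{(\sigma,s)\mid s\in g\}$ is $\PP_\alpha$-generic.

If $L[g]\models\phi_A(y)$, then some $p\in G$ forces $\phi_A(\dot y)$, and hence $y\models C$. Assume now that $L[g]\models\phi_B(y)$ and $y\models C$. Then $y\models\bigwedge t_\gamma(p)$ for some $p$ that forces $\phi_A(\dot y)$. Some $q\in G$ forces both $\phi_B(\dot y)$ and $\bigwedge t_\gamma(p)$. So $t_\gamma(p)\subseteq t_\gamma(q)$, contrary to the failure of $(*)$. Therefore
\[
L[g]\models\forall y\,\big((\phi_A(y)\rightarrow y\models C)\wedge(\phi_B(y)\rightarrow y\not\models C)\big).
\]
In $L[g]$, the code $C$ is hereditarily countable, so this is a $\Pi^1_2$ statement about reals of $L[g]$. By Shoenfield absoluteness, it holds in $V$. Thus the Borel set defined by $C$ separates $A$ from $B$.

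\medskip
Suppose now that $(*)$ holds. Take countable $\gamma<\gamma'<\alpha$ in $I$, and let $(p,q)$ be the least pair witnessing $(*)$ for $\gamma'$ and $\alpha$. Then $p$ and $q$ are definable from $\gamma'$ and $\alpha$. Intersecting their $\gamma'$-types with $L_\gamma$, we get $t_\gamma(p)\subseteq t_\gamma(q)$. Choose $t\in\QQ_\gamma$ such that $t\supseteq t_\gamma(q)$ and $t$ decides $\phi_A(\dot z)$.

If $t\Vdash\neg\phi_A(\dot z)$, use Lemma \ref{lift} to find $r\leq p$ with $t_\gamma(r)\supseteq t$. Then $r$ satisfies the hypothesis of Proposition \ref{reduction} for $A$.

If $t\Vdash\phi_A(\dot z)$, then $t\Vdash\neg\phi_B(\dot z)$. Otherwise, some generic filter in $V$ would produce an element of $A\cap B$. Use Lemma \ref{lift} to find $r\leq q$ with $t_\gamma(r)\supseteq t$. Then $r$ satisfies the hypothesis of Proposition \ref{reduction} for $B$.

In either case, the second alternative of the theorem holds.
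\end{proof}

\subsection{Optimality}

From now on, $L$ has its usual meaning.

\begin{thm}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item Every real has a sharp.
\item Any two disjoint $\bS^1_2$ sets, neither of which is $\bP^1_1$-hard, are separated by a Borel set.
\item Every non-Borel $\bD^1_2$ set is $\bP^1_1$-hard or $\bS^1_1$-hard.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{main} shows that (1) implies (2). To get (3) from (2), consider a set and its complement. An analytic set is never $\bP^1_1$-hard, so (3) implies that every non-Borel analytic set is $\bS^1_1$-complete. By Harrington's theorem (\cite{Ha}; see also \cite{Ke}, Section 26), this implies (1).
\end{proof}

\begin{prop}\label{pi12}
If $V=L[U]$ for a normal measure $U$, then every real has a sharp, but some non-Borel $\Pi^1_2$ set is neither $\bP^1_1$-hard nor $\bS^1_1$-hard.
\end{prop}
\begin{proof}
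By Silver's work on $L[U]$, there is an uncountable $\Pi^1_2$ set $Z$ without a perfect subset (see \cite{Ka}, Section 20). Such a set is not Borel. Suppose that $E=f^{-1}[Z]$, where $f$ is continuous and $E$ is $\bP^1_1$ or $\bS^1_1$. Then $f[E]$ is a $\bS^1_2$ subset of $Z$. In the presence of sharps, $\bS^1_2$ sets have the perfect set property (see \cite{Ka}, Section 14), so $f[E]$ is countable. Hence $E=f^{-1}[f[E]]$ is Borel.
\end{proof}

\section{Machines}\label{sec:machines}

We say that a machine type decides a set iff it does so from some oracle. We will use the following consequences of Definition \ref{type}. A set decidable from $z$ is decidable from every $z'\geq_Tz$. The sets decidable from $z$ are closed under complements and under preimages by total functions recursive in $z$. The reals computable from $z$ are closed downwards under Turing reducibility.

\subsection{No machines between $wITRM$s and $ITRM$s}

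By Theorem \ref{known}(1), $wITRM$s decide only Borel sets. We now show that any step beyond the Borel sets leads at least to $ITRM$s.

\begin{lemma}\label{jumps}
Let $\M$ be a machine type.
\begin{enumerate}
\item If $\M$ decides a set that is not clopen, then, for all $z$ in a cone, $\M$ decides every $\Pi^0_2(z)$ set from $z$.
\item Suppose that every real has a sharp and that $\M$ decides a non-Borel set. Then, for all $z$ in a cone, $\M$ decides every $\Pi^1_1(z)$ set from $z$, and for each $k$ some program maps every $z\oplus x$ to the $k$-th hyperjump of $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Passing to the complement if necessary, we find a decidable set $X$ and points $x_n\in X$ converging to some $x_\infty\notin X$. Map $0^\omega$ to $x_\infty$ and every real beginning with $0^n1$ to $x_n$. This map is continuous, so $\{0^\omega\}$ is decidable from all $z$ in a cone. Each bit of the Turing jump of $x$ is determined by whether a certain real, uniformly recursive in $x$, equals $0^\omega$. By Definition \ref{type}(3), some program therefore maps every $z\oplus x$ to the Turing jump of $x$. Carrying $z$ along and composing, we obtain the double jump of $z\oplus x$, which decides any given $\Pi^0_2(z)$ property of $x$.

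(2) Let $X$ be decidable and not Borel. By Definition \ref{type}(1), $X$ is $\bD^1_2$. By Theorem \ref{main}, $\WO$ is a continuous preimage of $X$ or of its complement. So, for all $z$ in a cone, $\WO$ is decidable from $z$, and hence so is every $\Pi^1_1(z)$ set. Each bit of the hyperjump of $x$ is determined by whether a certain real, uniformly recursive in $x$, belongs to $\WO$. As in (1), we obtain programs for the hyperjump and its finite iterates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{machines}(1)]
Combine Lemma \ref{jumps}(2) with Theorem \ref{known}(2).
\end{proof}

For a $\bD^1_2$ set $A$, let $\W[A]$ be the least machine type that contains the $wITRM$-programs and the map sending $x$ to $1^\omega$ if $x\in A$ and to $0^\omega$ otherwise.

Theorem \ref{machines}(1) is not provable in $ZFC$. If $V=L$, there is a non-Borel analytic set $A$ such that $\WO$ is not Kleene recursive in $A$, ${}^2E$ and any real \cite{HS}. Then $\W[A]$ decides a non-Borel set, but it does not decide $\WO$.

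\subsection{Lost melodies are the rule}

For $ITRM$s, the recognizable reals are cofinal among the $\Delta^1_2$ reals (see \cite{Ca} and \cite{CSW}). On a cone, this has nothing to do with the particular model:

\begin{thm}\label{cofinal}
Let $\M$ be a machine type. The following hold for all $z$ in a cone.
\begin{enumerate}
\item Every real that $\M$ computes or recognizes from $z$ is $\Delta^1_2(z)$.
\item If $\M$ decides a set that is not clopen, then every $\Delta^1_1(z)$ real is recursive in a real that $\M$ recognizes from $z$.
\item If every real has a sharp and $\M$ decides a non-Borel set, then every $\Delta^1_2(z)$ real is recursive in a real that $\M$ recognizes from $z$.
\end{enumerate}
\end{thm}
\begin{proof}
On a cone, the graphs of all programs are $\Sigma^1_2(z)$. If $x$ is computed or recognized from such a $z$, then $\{x\}$ is $\Sigma^1_2(z)$, and so $x$ is $\Delta^1_2(z)$. This proves (1). Claims (2) and (3) follow from Lemma \ref{jumps} and Theorem \ref{basis}.
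\end{proof}

\begin{proof}[Proof of Theorem \ref{machines}(2)]
Let $z$ be in the cone from Theorem \ref{cofinal}, and suppose that there is no lost melody over $z$. By (3), $\M$ computes all $\Delta^1_2(z)$ reals from $z$, and by (1) it computes no others. Now apply Theorem \ref{known}(3).
\end{proof}

This leaves three places at which lost melodies can be absent.

\begin{corollary}
Suppose that every real has a sharp, and let $\M$ be a machine type without lost melodies on a cone. Then one of the following holds.
\begin{enumerate}
\item $\M$ decides only clopen sets.
\item $\M$ decides only Borel sets, and on a cone it computes every real that $wITRM$s compute.
\item On a cone, $\M$ computes exactly the reals that $OTM$s compute.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\M$ decides a non-Borel set, then (3) holds by Theorem \ref{machines}(2). If it decides only Borel sets, but not only clopen ones, then (2) holds by Theorems \ref{cofinal}(2) and \ref{known}(1).
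\end{proof}

The three cases are realized by Turing machines, $wITRM$s and $OTM$s, respectively. Next, we give two sufficient conditions for the existence of lost melodies. The second one is an abstract form of the solvability of the bounded halting problem for $ITRM$s.

\begin{corollary}\label{bounded}
Suppose that every real has a sharp. A machine type $\M$ has lost melodies over all $z$ in a cone in each of the following cases.
\begin{enumerate}
\item $\M$ decides a non-Borel set, and each program extends to a total map with $\bS^1_2$ graph.
\item Each program extends to a total program of $\M$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $(F_n\mid n\in\omega)$ list total extensions of the programs, chosen in $\M$ in case (2). Let $h(z)$ be the Turing jump of $\bigoplus_nF_n(z)$. Then $h(z)$ differs from every $F_n(z)$, so it is not computable from $z$. If $z$ computes a sequence of $\bS^1_2$ definitions for the graphs of the $F_n$, then $h(z)$ is $\Delta^1_2(z)$. By Theorem \ref{cofinal}(3), this settles case (1).

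In case (2), suppose first that some $F_n$ is not Borel. Then $\{x\mid F_n(x)(k)=1\}$ is a non-Borel decidable set for some $k$, and case (1) applies.

Otherwise, $h(z)$ is $\Delta^1_1(z)$ on a cone. Consider the Turing functional that maps each $x\neq0^\omega$ to $0^\omega$ or $1^\omega$, according to the parity of the position of the first $1$ in $x$. Any total program extending it decides a set that is not clopen. So Theorem \ref{cofinal}(2) applies, and the recognizable real in which $h(z)$ is recursive is a lost melody.
\end{proof}

Finally, we can say exactly how far the theorem of \cite{Ca} on weak machines extends.

\begin{corollary}\label{oracle}
Suppose that every real has a sharp, and let $A$ be $\bD^1_2$. If $A$ is Borel, then $\W[A]$ has no lost melodies on a cone. If $A$ is not Borel, then $\W[A]$ has lost melodies over every $z$ in a cone.
\end{corollary}
\begin{proof}
Let $A$ be Borel, and let $z$ compute a Borel code for it. The generators of $\W[A]$ are $\Pi^1_1(z)$-recursive partial maps, and this class of maps is closed under the operations of Definition \ref{type}(3). So every set decidable from $z$ is $\Delta^1_1(z)$. A real recognizable from $z$ is therefore $\Delta^1_1(z)$, and hence $wITRM$-computable from $z$.

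Let $A$ be non-Borel. Each generator of $\W[A]$ has a $\Pi^1_1$ domain, and so extends to a total map with $\bS^1_2$ graph. The operations of Definition \ref{type}(3) preserve the existence of such an extension. Hence Corollary \ref{bounded}(1) applies.
\end{proof}

\textbf{Questions}: We have determined the exact strength of the separation theorem, but not that of its consequences for lost melodies. Does Theorem \ref{machines}(2) follow from the weaker assumption that $\aleph_1^{L[a]}$ is countable for every real $a$? Do sharps imply that a $\bD^1_2$ set which is not $\bP^1_1$-hard must be analytic?

\section{Acknowledgments}

Several ideas in Section 3 have classical sources. Using indiscernibles to make a construction independent of the actual values of its ordinal parameters goes back to Martin \cite{Ma}. Lemmas \ref{shift} and \ref{lift} play the role that retagging plays in Steel's forcing with tagged trees \cite{St}, which Harrington used in \cite{Ha}. The infinitary code in the first half of the proof of Theorem \ref{main} is in the spirit of Stern \cite{Ste}, and the records in Proposition \ref{reduction} are an analogue of Dekker's true stages. The proof of Theorem \ref{cofinal} follows the familiar argument for $ITTM$s and $ITRM$s once a test for well-foundedness is available.

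\begin{thebibliography}{CSW2}

\bibitem[Ca]{Ca} M. Carl. Optimal results on $ITRM$-recognizability. arXiv preprint, June 2013.

\bibitem[Ca2]{Ca2} M. Carl. The lost melody phenomenon. arXiv:1407.3624.

\bibitem[CFK+]{ITRM} M. Carl, T. Fischbach, P. Koepke, R. Miller, M. Nasfi, G. Weckbecker. The basic theory of infinite time register machines. Arch. Math. Logic 49 (2010), 249--273.

\bibitem[CSW]{CSW} M. Carl, P. Schlicht, P. Welch. Recognizable sets and Woodin cardinals: computation beyond the constructible universe. arXiv:1512.06101.

\bibitem[CSW2]{CSW2} M. Carl, P. Schlicht, P. Welch. Countable ranks at the first and second projective levels. arXiv:2207.08754.

\bibitem[HaLe]{HaLe} J. D. Hamkins, A. Lewis. Infinite time Turing machines. J. Symbolic Logic 65 (2000), 567--604.

\bibitem[Ha]{Ha} L. Harrington. Analytic determinacy and $0^\sharp$. J. Symbolic Logic 43 (1978), 685--693.

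\bibitem[Hj]{Hj} G. Hjorth. $\Pi^1_2$ Wadge degrees. Ann. Pure Appl. Logic 77 (1996), 53--74.

\bibitem[HS]{HS} K. Hrbacek, S. G. Simpson. On Kleene degrees of analytic sets. In: The Kleene Symposium, North-Holland, 1980.

\bibitem[Ka]{Ka} A. Kanamori. The Higher Infinite. Second edition, Springer, 2003.

\bibitem[Ke]{Ke} A. S. Kechris. Classical Descriptive Set Theory. Springer, 1995.

\bibitem[Ko]{Ko} P. Koepke. Infinite time register machines. In: Logical Approaches to Computational Barriers (CiE 2006), Springer, 2006.

\bibitem[Ko2]{Ko2} P. Koepke. Ordinal computability. In: Mathematical Theory and Computational Practice (CiE 2009), Springer, 2009.

\bibitem[KoMi]{KoMi} P. Koepke, R. Miller. An enhanced theory of infinite time register machines. In: Logic and Theory of Algorithms (CiE 2008), Springer, 2008, 306--315.

\bibitem[KW]{KW} P. Koepke, P. Welch. A generalised dynamical system, infinite time register machines, and $\Pi^1_1$-$CA_0$. In: Models of Computation in Context (CiE 2011), Springer, 2011.

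\bibitem[Ma]{Ma} D. A. Martin. Measurable cardinals and analytic games. Fund. Math. 66 (1970), 287--291.

\bibitem[Mo]{Mo} Y. N. Moschovakis. Descriptive Set Theory. Second edition, American Mathematical Society, 2009.

\bibitem[Sa]{Sa} G. E. Sacks. Higher Recursion Theory. Springer, 1990.

\bibitem[St]{St} J. R. Steel. Forcing with tagged trees. Ann. Math. Logic 15 (1978), 55--74.

\bibitem[St2]{St2} J. R. Steel. Analytic sets and Borel isomorphisms. Fund. Math. 108 (1980), 83--88.

\bibitem[Ste]{Ste} J. Stern. On Lusin's restricted continuum problem. Ann. of Math. 120 (1984), 7--37.

\end{thebibliography}

\end{document}
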